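\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=0.2em,topsep=0.4em,parsep=0.1em}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\PrL}{\mathrm{Pr}^{L,\omega}}
\newcommand{\nPr}[1]{{#1}\mathrm{Pr}_{\mathrm{st}}}
\newcommand{\M}{\mathsf{Mot}}
\newcommand{\Pre}{\mathsf{P}}
\newcommand{\PrHom}{\mathcal{H}\!om}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\CAlg}{\operatorname{CAlg}}
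\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\filt}{\mathrm{filt}}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathcal V}

\title{A Short Proof of the Universal Property\\ of Higher Noncommutative Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matsukawa's theorem on the existence of
universal additive invariants of stable higher categories.
We show that, at every height, a diagram is additive exactly when it
turns exact sequences into direct sums, and that one explicit sequence
for each object suffices to test this.
These sequences come from the iterated module categories of
$\Fun([1],\Sp)$.
We then recover the recursive formula for the Hom objects of motives.
No classification of higher exact sequences is needed.
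\end{abstract}

\section{Introduction}

Blumberg, Gepner, and Tabuada constructed the universal additive
invariant of stable $\infty$-categories \cite{BGT}, and Mazel-Gee and
Stern developed its analogue one categorical level higher \cite{MGS}.
Matsukawa has extended the construction to every level of the tower
\[
 \nPr0=\Sp,\qquad \nPr{(r+1)}=\Mod_{\nPr r}(\PrL).
\]
The purpose of this paper is to simplify the proof of his main result
\cite[Theorem~1.1]{Mat}. The definitions are recalled in
Section~\ref{sec:exact}.

\begin{theorem}[Additive motives]\label{thm:main}
Let $n\geq1$ and $A\in\nPr{(n+1)}$. There are an object
$\M_n(A)\in\nPr n$ and an additive invariant $U_A:A\to\M_n(A)$ such
that, for each $E\in\nPr n$, composition with $U_A$ and restriction to
compact objects are equivalences
\[
 \Fun^L_{\nPr{(n-1)}}(\M_n(A),E)
 \xrightarrow{\ \sim\ }\Add_{n,\filt}(A,E)
 \xrightarrow{\ \sim\ }\Add_n^\omega(A,E).
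\]
They are natural in $E$ and preserve coefficient Homs.
\end{theorem}

The proof in \cite{Mat} localizes a presheaf category at maps defined
by a recursion through pushouts, one for each compact exact sequence.
Its main difficulty is to show that additivity passes from compact
objects to all objects. For this it proves that the space of coherent
exact sequences commutes with limits and filtered colimits, and obtains
a classifying module from the adjoint functor theorem. It then extends
the classification to coefficient Homs and to noncompact objects, and
uses it to transport an exact sequence of exact sequences.

We replace these steps by two observations.
First, a diagram $F$ with $F(0)=0$ preserves an exact sequence
$a\to b\to c$ if and only if the map $Fa\oplus Fc\to Fb$ is invertible
(Lemma~\ref{lem:split}). The relations therefore have the same shape at
every height.
Second, put
\[
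 W_1=\Fun([1],\Sp),\qquad W_{n+1}=\Mod_{W_n}(\nPr n).
\]
A pair of idempotents in $W_n$ gives an exact sequence with middle term
$W_n\odot a$ for each $a\in A$, and these sequences alone detect
additivity (Proposition~\ref{prop:test}). They commute with filtered
colimits in $a$, so the passage to noncompact objects is immediate.
We never consider morphisms of exact sequences, Beck--Chevalley
conditions, or spaces of adjunction data.

The same criterion gives the second theorem of \cite{Mat}.
Write $\M_0(H)=K(H^\omega)$ for connective K-theory.

\begin{theorem}[Mapping objects]\label{thm:mapping}
For $n\geq1$, $A\in\nPr{(n+1)}$, $c\in A^\omega$, and $a\in A$, there is
a natural equivalence
\[
 \PrHom_{\M_n(A)}(U_Ac,U_Aa)\simeq\M_{n-1}\bigl(\PrHom_A(c,a)\bigr),
\]
which respects composition, units, and external products.
\end{theorem}

We take two ideas from \cite{Mat}: the recursive presheaf categories,
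and the use of a sequence with middle term $W_n\odot a$ to carry
additivity into the Homs. Our $W_n$ plays the role of the classifying
module there, but for $n\geq2$ we neither prove nor use a universal
property of it. At $n=1$ the splitting criterion is classical
\cite{BGT,MGS}, and the test is Waldhausen's comparison of the forms of
the additivity theorem \cite[Proposition~1.3.2]{Wald}.
Pairs of idempotents are studied in \cite{BF}, and iterated module
categories in \cite{Stefanich,Aoki}. Our compactness argument iterates
the familiar one for smooth and proper categories \cite{TV,BGT}.
No result of \cite{Mat} is used, and we do not revisit its weighted
$S$-construction.

Section~\ref{sec:exact} proves the splitting criterion, and
Section~\ref{sec:tower} constructs the test sequences.
Section~\ref{sec:presheaf} completes the proof of
Theorem~\ref{thm:main}.
Section~\ref{sec:mapping}, which is not needed for that proof, deduces
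Theorem~\ref{thm:mapping}.

\section*{Notations and assumptions}

Categories are $\infty$-categories. The objects of $\PrL$ are the
compactly generated categories, and its morphisms are the left adjoints
preserving compact objects. Each $\nPr r$ is a commutative algebra in
$\PrL$, and its colimits, for $r\geq1$, are computed in $\mathrm{Pr}^L$
\cite[Section~2.1]{Aoki}. These categories and their modules are
semiadditive.

For $H\in\nPr{(r+1)}$, the coefficient Hom $\PrHom_H(a,b)\in\nPr r$
represents $v\mapsto\Map_H(v\odot a,b)$. If $a$ is compact, then
$\PrHom_H(a,-)$ preserves filtered colimits, because its left adjoint
preserves compact objects. For $r\geq1$, the arrows $a\to b$ are the
compact objects of $\PrHom_H(a,b)$, and the sum of two arrows is their
direct sum there.

We use the following general facts, in which $\V=\nPr r$.

\begin{enumerate}[label=(\Alph*)]
\item\label{f:psh}
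For a small $\V$-enriched category $C$, the presheaf category $\PSh(C)$
lies in $\nPr{(r+1)}$. Its colimits and $\V$-action are pointwise, and
the representables are compact and generate it under these operations.
For $E\in\nPr{(r+1)}$, restriction along the Yoneda embedding is an
equivalence $\Fun^L_\V(\PSh(C),E)\simeq\Fun_\V(C,E)$ from linear left
adjoints to enriched functors \cite{Hinich,Heine}. Thus $\PSh$ is left
adjoint to $H\mapsto H^\omega$. It is symmetric monoidal \cite{RZ}.

\item\label{f:change}
A lax symmetric monoidal functor $G$ induces a lax symmetric monoidal
change of enrichment $G_*$, and symmetric monoidal adjunctions induce
symmetric monoidal adjunctions \cite{GH}. Filtered colimits of enriched
categories are computed on objects and on Homs, so $G_*$ preserves them
if $G$ does. The functor $H\mapsto H^\omega$ preserves filtered colimits
on underlying categories \cite[Section~2.1]{Aoki}. It also does so on
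coefficient Homs, as one sees by mapping out of $v\odot a$ with $v$ and
$a$ compact.

\item\label{f:mod}
The functor $R\mapsto\Mod_R(\V)$ from $\CAlg(\V)$ to
$\CAlg(\nPr{(r+1)})$ preserves colimits \cite[Lemma~2.11]{Aoki}.
As a $\V$-module in $\mathrm{Pr}^L$, the category $\Mod_R=\Mod_R(\V)$
is self-dual \cite[Remark~4.8.4.8]{HA}. Its coevaluation and evaluation
are
\[
 \V\xrightarrow{\text{free}}\Mod_R\xrightarrow{\mu_*}\Mod_{R\otimes R},
 \qquad
 \Mod_{R\otimes R}\xrightarrow{\mu^*}\Mod_R\xrightarrow{\text{forget}}\V,
\]
where $\mu^*\dashv\mu_*$ are extension and restriction of scalars along
the multiplication of $R$.

\item\label{f:loc}
Let $S$ be a set of maps between compact objects of
$P\in\nPr{(r+1)}$. The Bousfield localization $L:P\to P[S^{-1}]$ at the
maps $v\odot s$, for $v\in\V^\omega$ and $s\in S$, is a morphism of
$\nPr{(r+1)}$. Composition with $L$ identifies $\Fun^L_\V(P[S^{-1}],E)$
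with the full subcategory of functors inverting $S$
\cite[5.5.4.20 and 5.5.7.3]{HTT}, \cite[2.2.1.9]{HA}.
In particular, $L$ is an epimorphism.
\end{enumerate}

Categories of linear or enriched functors into $E$ carry the pointwise
$\V$-action, and their coefficient Homs represent
$v\mapsto\Map(v\odot F,G)$. Precomposition commutes with this action.
An equivalence given by precomposition therefore preserves coefficient
Homs.

\section{Exact sequences and additive functors}\label{sec:exact}

\subsection{Exact sequences}

The definitions in this section are those of \cite[Section~2]{Mat}.

\begin{definition}\label{def:exact}
In an object of $\nPr1$, the \emph{exact sequences} are the cofiber
sequences. Let $H\in\nPr s$ with $s\geq2$. A sequence
$e=(a\xrightarrow{i}b\xrightarrow{p}c)$ in $H$ is \emph{exact} if
$pi\simeq0$, there are adjunctions $i\dashv r$ and $p\dashv j$ for which
$1_a\to ri$ and $pj\to1_c$ are invertible, and the
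\emph{central sequence}
\[
 e'=\bigl(ir\xrightarrow{\varepsilon}1_b\xrightarrow{\eta}jp\bigr)
\]
is exact in $\PrHom_H(b,b)\in\nPr{(s-1)}$.
\end{definition}

An adjunction in the homotopy $2$-category has an essentially unique
coherent refinement \cite{RV}. The nullhomotopy of $\eta\varepsilon$ is
also unique, since $\Map(ir,jp)\simeq\Map(pir,p)$ is contractible.
So for $s\geq2$ we may treat exactness as a property.
Passing to right adjoints in $pi\simeq0$ gives $rj\simeq0$.
A linear left adjoint between objects of $\nPr s$ preserves exact
sequences. This follows by induction, because for $s\geq2$ it induces
morphisms of $\nPr{(s-1)}$ on coefficient Homs.

\subsection{Diagrams}

Let $\Cat_m$ be the category of small $(\infty,m)$-categories. Define
lax symmetric monoidal functors $\Gamma_m:\nPr m\to\Cat_m$ and
$\Theta_m:\nPr{(m+1)}\to\Cat_m$ by
\[
 \Gamma_0=\Omega^\infty,\quad
 \Gamma_{m+1}(H)=(\Gamma_m)_*H^\omega,\qquad
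 \Theta_0(H)=(H^\omega)^\simeq,\quad
 \Theta_{m+1}(H)=(\Theta_m)_*H^\omega.
\]
Both retain the compact objects at each level, and $\Theta_m$ also
discards the noninvertible cells of top dimension.
By \ref{f:psh} and \ref{f:change}, $\Gamma_m$ has the symmetric monoidal
left adjoint given by $\Lambda_0=\Sigma^\infty_+$ and
$\Lambda_{m+1}(C)=\PSh((\Lambda_m)_*C)$, and $\Theta_m$ preserves
filtered colimits. Hence
$\Pre_m=\Lambda_m\Theta_m:\nPr{(m+1)}\to\nPr m$ is lax symmetric
monoidal and preserves filtered colimits. For $n\geq1$,
\begin{equation}\label{eq:P}
 \Pre_n(A)=\PSh\bigl((\Pre_{n-1})_*A^\omega\bigr).
\end{equation}

From now on $n\geq1$, $A\in\nPr{(n+1)}$, and $E\in\nPr n$.
The letter $B$ denotes either $A$ or $A^\omega$.

\begin{definition}\label{def:diagram}
A \emph{diagram} $F:B\to E$ is an $(\infty,n)$-functor
$(\Theta_{n-1})_*B\to(\Gamma_{n-1})_*E$. By adjunction, it is the same
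as a $\nPr{(n-1)}$-enriched functor $(\Pre_{n-1})_*B\to E$.
Diagrams on $A^\omega$ and their enriched transformations form
$\Fun_n^\omega(A,E)$. Diagrams on $A$ whose underlying functor preserves
filtered colimits form $\Fun_{n,\filt}(A,E)$.

A diagram is \emph{pointed} if $F(0)\simeq0$. It is \emph{additive} if
it is pointed and carries every exact sequence with vertices in $B$ to
an exact sequence. The additive diagrams span the full subcategories
$\Add_n^\omega(A,E)$ and $\Add_{n,\filt}(A,E)$.
\end{definition}

For $n=1$ a diagram is an ordinary functor. For $n\geq2$ it consists of
objects $Fa$ and \emph{local diagrams}
\[
 F_{ab}:\PrHom_A(a,b)^\omega\longrightarrow\PrHom_E(Fa,Fb)
\]
of height $n-1$ with compact values, coherently compatible with
composition and units. This is the recursive form in which \cite{Mat}
states the definition.

Let $n\geq2$ and let $F$ be pointed. Zero arrows factor through $0$, so
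each $F_{ab}$ is pointed. Moreover, $F$ preserves adjunctions and
invertible $2$-cells. Thus, for an exact sequence $e$ with middle term
$b$,
\begin{equation}\label{eq:central}
 F\text{ preserves }e\iff F_{bb}\text{ preserves }e'.
\end{equation}

\subsection{A splitting criterion}

\begin{lemma}\label{lem:split}
Let $F:B\to E$ be a pointed diagram, and let
$e=(a\xrightarrow{i}b\xrightarrow{p}c)$ be an exact sequence with
vertices in $B$. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $F$ preserves $e$.
\item The map $\sigma=(Fi,Fj):Fa\oplus Fc\to Fb$ is invertible.
\item $F(ir)+F(jp)\simeq1_{Fb}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\rho:Fb\to Fa\oplus Fc$ with components $Fr$ and $Fp$ satisfies
$\rho\sigma\simeq1$ and $\sigma\rho\simeq F(ir)+F(jp)$.
Hence (2) and (3) are equivalent. We compare them with (1) by induction
on $n$.

For $n=1$, the composite $Fc\xrightarrow{Fj}\cofib(Fi)\to Fc$ is the
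identity. Condition (2) says that its first map is invertible, and (1)
says that its second map is.

For $n\geq2$, exactness of $e'$ provides a right adjoint $\zeta$ of
$\eta$ with $\eta\zeta\simeq1$. By \eqref{eq:central} and induction,
(1) holds if and only if
\[
 \sigma'=(F\varepsilon,F\zeta):F(ir)\oplus F(jp)\longrightarrow1_{Fb}
\]
is invertible. This implies (3).
For the converse, note that $\varepsilon i$ and $\eta j$ are invertible
by the triangle identities, and hence so is $\zeta j$.
Since $jpi\simeq0$ and $irj\simeq0$, the $2$-cell $\sigma'$ becomes
invertible after whiskering with $Fi$ or with $Fj$, and therefore after
whiskering with $\sigma$. If (2) holds, it follows that $\sigma'$ is
invertible.
\end{proof}

\section{A tower of exact sequences}\label{sec:tower}

\subsection{Construction}

Give $W_1=\Fun([1],\Sp)$ the pointwise tensor product, and put
$W_{n+1}=\Mod_{W_n}(\nPr n)$. By \ref{f:mod}, $W_n$ is a commutative
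algebra in $\nPr n$. The unit of $W_{n+1}$ is $W_n$, and
$\PrHom_{W_{n+1}}(\one,\one)\simeq W_n$.

In $W_1$ we have the cofiber sequence
\[
 \tau_1=(u_1\to\one\to z_1),\qquad
 u_1=(0\to\mathbb S),\quad z_1=(\mathbb S\to0).
\]
The category $W_1$ consists of the spectral presheaves on an arrow, and
$u_1\to\one$ is the represented arrow. Thus $W_1$ corepresents
$H\mapsto\Map([1],H^\omega)$ on $\nPr1$. In particular, $W_1$ is
compact, and every cofiber sequence of compact objects of $H$ is the
image of $\tau_1$ under a morphism $W_1\to H$.

\begin{lemma}\label{lem:tower}
There are exact sequences $\tau_n=(u_n\to\one\to z_n)$ of compact
objects of $W_n$, beginning with $\tau_1$, such that $\tau_n$ is the
central sequence of $\tau_{n+1}$.
\end{lemma}

\begin{proof}
We arrange in addition that the maps of $\tau_n$ induce equivalences
\begin{equation}\label{eq:idem}
 u_n\otimes u_n\simeq u_n,\qquad z_n\simeq z_n\otimes z_n,
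 \qquad\text{and that}\qquad u_n\otimes z_n\simeq0.
\end{equation}
This holds for $n=1$. Suppose it holds for $n$. Then on any
$M\in W_{n+1}$ the action of $u_n$ is a colocalization and the action of
$z_n$ is a localization \cite[Section~4.8.2]{HA}.
Denote their images by $u_nM$ and $z_nM$.

Put $u_{n+1}=u_nW_n$ and $z_{n+1}=z_nW_n$. These are ideals of $W_n$,
closed under colimits and generated by the compact objects
$u_n\otimes x$ and $z_n\otimes x$, for $x\in W_n^\omega$.
The inclusions $i,j$ and the projections $r=u_n\otimes-$ and
$p=z_n\otimes-$ are $W_n$-linear and preserve colimits and compact
objects. We obtain adjunctions $i\dashv r$ and $p\dashv j$ in $W_{n+1}$
with $ri\simeq1$, $pj\simeq1$, and $pi\simeq0$. The central sequence of
\[
 \tau_{n+1}=\bigl(u_{n+1}\xrightarrow{i}W_n\xrightarrow{p}z_{n+1}\bigr)
\]
is $\tau_n$, so $\tau_{n+1}$ is exact. Its vertices are retracts of the
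unit, hence compact.

Tensoring the two adjunctions with $M$ identifies $i\otimes M$ with the
inclusion $u_nM\to M$, and $p\otimes M$ with the projection $M\to z_nM$.
Taking $M=u_{n+1}$ and $M=z_{n+1}$ gives \eqref{eq:idem} for $n+1$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
The object $W_n$ is compact in $\nPr n$.
\end{lemma}

\begin{proof}
Write $R=W_n$ and $R^e=R\otimes R$. We prove by induction that
\begin{enumerate}[label=(\roman*)]
\item $R$ is compact in $\nPr n$,
\item $R$ is compact in $\Mod_{R^e}(\nPr n)$, and
\item the multiplication $R\otimes_{R^e}R\to R$ is invertible.
\end{enumerate}

Let $n=1$. We have seen (i). The multiplication $R^e\to R$ is the
restriction from $\Fun([1]^2,\Sp)$ to the diagonal. Its right adjoint is
fully faithful, being right Kan extension along a full inclusion.
Its kernel is the localizing ideal generated by the compact object
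$k=(u_1\boxtimes z_1)\oplus(z_1\boxtimes u_1)$, since every diagram is a
finite extension of its four pieces supported at single vertices.
Hence $R$ is the cofiber of $k\otimes-:R^e\to R^e$ in
$\Mod_{R^e}(\nPr1)$, which proves (ii). As $k$ vanishes on the diagonal,
$R\otimes_{R^e}R$ is the quotient of $R$ by the zero subcategory.
This proves (iii).

Now assume (i)--(iii) for $R$, and let $R'=\Mod_R(\nPr n)$.
By \ref{f:mod}, (iii) holds for $R'$, and the multiplication
$(R')^e\to R'$ is $\mu^*:\Mod_{R^e}\to\Mod_R$.
Its right adjoint $\mu_*$ is $(R')^e$-linear and preserves colimits.
It preserves compact objects by (ii), and $\mu^*\mu_*\simeq1$ by (iii).
So $R'$ is a retract of $(R')^e$ as an $(R')^e$-module, which gives (ii)
for $R'$.
The forgetful functor $\Mod_R\to\nPr n$ preserves compact objects by
(i). Therefore both duality maps in \ref{f:mod} preserve compact
objects, and $R'$ is dualizable in $\nPr{(n+1)}$. Since the unit is
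compact, so is $R'$.
\end{proof}

\subsection{Testing additivity}

For $a\in A$, apply the linear left adjoint
\begin{equation}\label{eq:act}
 W_{n+1}\xrightarrow{\text{forget}}\nPr n\xrightarrow{-\odot a}A
\end{equation}
to $\tau_{n+1}$. The result is an exact sequence
\[
 \tau_{n+1}\odot a=
 \bigl(u_{n+1}\odot a\longrightarrow W_n\odot a
 \longrightarrow z_{n+1}\odot a\bigr).
\]
If $a$ is compact, then \eqref{eq:act} preserves compact objects by
Lemma~\ref{lem:compact}, and this sequence has compact vertices.

\begin{proposition}\label{prop:test}
For a diagram $F:B\to E$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ is additive.
\item $F$ is pointed and preserves $\tau_{n+1}\odot a$ for every
$a\in B$.
\item $F_{ab}$ is additive for all $a,b\in B$. For $n=1$ this means that
$Fg\simeq Ff+Fh$ for every cofiber sequence $f\to g\to h$ in
$\PrHom_A(a,b)^\omega$.
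\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b). If (c) holds, then $F$ preserves zero arrows,
so $1_{F(0)}\simeq0$ and $F$ is pointed. Applying (c) to central
sequences gives (a), by Lemma~\ref{lem:split} for $n=1$ and by
\eqref{eq:central} for $n\geq2$.

We prove that (b) implies (c) by induction on $n$.
Put $H=\PrHom_A(a,b)$ and $w=W_n\odot a\in B$.
Multiplication in $W_n$ gives a morphism $m:W_n\to\PrHom_A(w,w)$, and
the central sequence of $\tau_{n+1}\odot a$ is $m(\tau_n)$.
The unit of $W_n$ gives an arrow $\alpha:a\to w$.
Any morphism $\varphi:W_n\to H$ in $\nPr n$ is adjoint to an arrow
$\beta:w\to b$, and the unit law gives
\begin{equation}\label{eq:whisker}
 \varphi\simeq\beta\circ m(-)\circ\alpha.
\end{equation}

For $n=1$, Lemma~\ref{lem:split} gives
$F(m(u_1))+F(m(z_1))\simeq1_{Fw}$. Composing with $F\alpha$ and $F\beta$
yields $F(\varphi(u_1))+F(\varphi(z_1))\simeq F(\varphi(\one))$.
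Every cofiber sequence in $H^\omega$ has the form $\varphi(\tau_1)$, so
(c) holds.

For $n\geq2$, the sequence $F_{ww}(m(\tau_n))$ is exact by
\eqref{eq:central}. Whiskering with $F\alpha$ and $F\beta$ is a morphism
of $\nPr{(n-1)}$, so it preserves exact sequences.
By \eqref{eq:whisker}, $F_{ab}$ therefore preserves $\varphi(\tau_n)$
for every $\varphi$. Given $x\in H^\omega$, take for $\varphi$ the
functor \eqref{eq:act} one level lower,
\[
 W_n\xrightarrow{\text{forget}}\nPr{(n-1)}\xrightarrow{-\odot x}H.
\]
It preserves compact objects, and $\varphi(\tau_n)=\tau_n\odot x$.
Thus the pointed diagram $F_{ab}$ satisfies (b) at height $n-1$, and is
additive by induction.
\end{proof}

\section{The presheaf localization}\label{sec:presheaf}

\subsection{Construction}

Let $y:A\to\Pre_n(A)$ be the restricted Yoneda diagram,
\[
 y(a)(c)=\Pre_{n-1}\bigl(\PrHom_A(c,a)\bigr)\qquad(c\in A^\omega).
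\]
It preserves filtered colimits, because $\PrHom_A(c,-)$ and $\Pre_{n-1}$
do.

\begin{lemma}\label{lem:free}
Composition with $y$ and restriction are equivalences
\[
 \Fun^L_{\nPr{(n-1)}}(\Pre_n(A),E)\longrightarrow\Fun_{n,\filt}(A,E)
 \longrightarrow\Fun_n^\omega(A,E).
\]
\end{lemma}

\begin{proof}
The composite is an equivalence by \ref{f:psh} and \eqref{eq:P}.
Write $C=(\Pre_{n-1})_*A^\omega$. For a small full subcategory
$D\subset(\Pre_{n-1})_*A$ containing $C$, both functors of the
extension--restriction adjunction $\PSh(C)\rightleftarrows\PSh(D)$ are
linear left adjoints. Precomposing with this adjunction shows that
$Ty|_C\mapsto Ty|_D$ is left adjoint to restriction from $D$ to $C$.
Passing to the limit over $D$, we see that $Ty|_C\mapsto Ty$ is left
adjoint to restriction from $A$ to $A^\omega$.

This left adjoint takes values in $\Fun_{n,\filt}(A,E)$, and its unit is
invertible. Restriction is conservative on $\Fun_{n,\filt}(A,E)$, since
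$A$ is compactly generated. Hence it is an equivalence.
\end{proof}

\begin{definition}\label{def:motive}
For $a\in A$, let
\[
 \theta_a:y(u_{n+1}\odot a)\oplus y(z_{n+1}\odot a)
 \longrightarrow y(W_n\odot a)
\]
be the map induced by the inclusions of $u_{n+1}$ and $z_{n+1}$ in
$W_n$. Let $S$ consist of $0\to y(0)$ and the maps $\theta_a$ for
$a\in A^\omega$. Put
\[
 L:\Pre_n(A)\longrightarrow\M_n(A)=\Pre_n(A)[S^{-1}],\qquad U_A=Ly.
\]
\end{definition}

By Lemma~\ref{lem:compact}, the maps in $S$ have compact source and
target. So \ref{f:loc} applies, and $\M_n(A)\in\nPr n$.

\subsection{The universal property}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T:\Pre_n(A)\to E$ be a linear left adjoint, and put $F=Ty$.
The map $T\theta_a$ is natural in $a\in A$, and its source and target
preserve filtered colimits in $a$. It is therefore invertible for all
$a$ as soon as it is invertible for compact $a$.
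When $F$ is pointed, Lemma~\ref{lem:split} says that $T\theta_a$ is
invertible exactly when $F$ preserves $\tau_{n+1}\odot a$.
Proposition~\ref{prop:test}, applied with $B=A^\omega$ and with $B=A$,
now gives
\[
 F|_{A^\omega}\text{ is additive}\iff T\text{ inverts }S
 \iff F\text{ is additive}.
\]
Taking $T=L$ shows that $U_A$ is additive. By \ref{f:loc}, the
equivalences of Lemma~\ref{lem:free} restrict to those of the theorem.
They are given by precomposition, so they are natural in $E$ and
preserve coefficient Homs.
\end{proof}

By its universal property, $\M_n(A)$ agrees with the motive constructed
in \cite{Mat}.

\section{Mapping objects}\label{sec:mapping}

We use two facts about K-theory. The functor $\M_0:\nPr1\to\Sp$
preserves filtered colimits, and the canonical map $\Pre_0\to\M_0$ is a
transformation of lax symmetric monoidal functors \cite{BGTMult}.
For every additive invariant $G:\nPr1\to\Sp$, this map induces an
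equivalence of spectra of natural transformations
\begin{equation}\label{eq:BGT}
 \map(\M_0,G)\simeq\map(\Pre_0,G)=G(\Sp)
\end{equation}
\cite[Theorem~1.12]{BGT}. The split-exact sequences of \cite{BGT} are
exact sequences in $\nPr1$, so this applies to every
$G\in\Add_{1,\filt}(\nPr1,\Sp)$.

The following presentation is that of \cite[Section~6]{Mat}. For $n=1$
it goes back to \cite[Theorem~2.3.1]{MGS}.

\begin{proposition}\label{prop:presentation}
For $n\geq1$, the functor $\M_n$ is lax symmetric monoidal and preserves
filtered colimits, and $L:\Pre_n\to\M_n$ is a lax symmetric monoidal
transformation. There is a lax symmetric monoidal equivalence
\[
 \M_n(A)\simeq\PSh\bigl((\M_{n-1})_*A^\omega\bigr)
\]
under $\Pre_n(A)$, natural in $A$.
\end{proposition}

\begin{proof}
We argue by induction. By \ref{f:psh} and \ref{f:change}, the right side
is a lax symmetric monoidal functor of $A$ preserving filtered colimits.
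The transformation $\ell:\Pre_{n-1}\to\M_{n-1}$ induces a lax symmetric
monoidal transformation $\ell_!$ from $\Pre_n$ to this functor.
It suffices to identify $\ell_!$ with $L$ for each $A$.
The structure that $\M_n$ then inherits is the only one compatible with
$L$, because tensor products of epimorphisms are epimorphisms.

On $A^\omega$, the local diagrams of $\ell_!y$ are the canonical maps
$\PrHom_A(a,b)^\omega\to\M_{n-1}(\PrHom_A(a,b))$. They satisfy
Proposition~\ref{prop:test}(c), by the defining relation of $K_0$ for
$n=1$ and by Theorem~\ref{thm:main} for $n\geq2$.
So $\ell_!$ inverts $S$, and its right adjoint $\ell^*$ takes values in
local objects. We claim that, for compact $b$, the functor $L$ inverts
the unit
\[
 \nu_b:y(b)\longrightarrow\ell^*\ell_!y(b)=\M_{n-1}(\PrHom_A(-,b)).
\]

Let $n\geq2$. The value of $y(b)\to Ly(b)$ at $a\in A^\omega$ classifies
the local diagram $(U_A)_{ab}$, which is additive by
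Proposition~\ref{prop:test}. It therefore factors through the
epimorphism $\nu_b(a)$. Pushouts of presheaves are pointwise, so the
pushout of $\nu_b$ along $y(b)\to Ly(b)$ is invertible.
Applying $L$ proves the claim.

Let $n=1$. For a functor $Q:\nPr1\to\Sp$ preserving filtered colimits,
put $\Phi(Q)=Q(\PrHom_A(-,b))\in\Pre_1(A)$. Then $\nu_b=\Phi(\ell)$.
The functor $\Phi$ preserves colimits. For compact $C\in\nPr1$ it sends
$\Sigma^\infty_+\Map(C,-)$ to $y(b^C)$, where $b^C\in A$ is the
cotensor. Its right adjoint thus sends a local object $X$ to the functor
$G$ with $G(C)=\map(U_A(b^C),X)$ for compact $C$.
Since $C\mapsto b^C$ is an enriched functor, it preserves cofiber
sequences of arrows. As $U_A$ satisfies Proposition~\ref{prop:test}(c),
so does $G$ on compact objects, and $G$ is additive by
Theorem~\ref{thm:main}. By \eqref{eq:BGT}, $\map(\nu_b,X)$ is
invertible. This proves the claim.

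The functor $\ell^*$ is linear and preserves colimits. Hence $L$ inverts
the unit of $\ell_!\dashv\ell^*$ at every object, and the unit is
invertible at local objects. Since $\ell^*$ is also conservative, it is
an equivalence onto the local objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mapping}]
Proposition~\ref{prop:presentation} provides a restricted Yoneda functor
$y':(\M_{n-1})_*A\to\M_n(A)$. Its restriction along $\ell$ is a diagram
that preserves filtered colimits and agrees with $U_A$ on $A^\omega$.
By Lemma~\ref{lem:free}, this diagram is $U_A$.
For compact $c$, the Yoneda lemma shows that $y'$ induces an equivalence
\[
 \M_{n-1}\bigl(\PrHom_A(c,a)\bigr)\xrightarrow{\ \sim\ }
 \PrHom_{\M_n(A)}(U_Ac,U_Aa).
\]
It respects composition and units because $y'$ is an enriched functor.
On compact objects, $y'$ is the unit of the symmetric monoidal
adjunction in \ref{f:psh}, so the equivalence is natural in $A$ and
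respects external products. Both sides preserve filtered colimits in
$a$, which extends these compatibilities to arbitrary $a$.
\end{proof}

\end{document}
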